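\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newenvironment{restate}[1]{\par\medskip\noindent\textbf{Theorem \ref{#1}.}\itshape}{\par\medskip}
\DeclareMathOperator{\dg}{dg}
\DeclareMathOperator{\leg}{leg}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\Arm}{Arm}
\DeclareMathOperator{\Att}{Att}
\DeclareMathOperator{\NAF}{NAF}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\sort}{sort}
\DeclareMathOperator{\rev}{rev}
\DeclareMathOperator{\tie}{tie}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\wt}{wt}
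\newcommand{\maj}{\operatorname{maj}^*}
\newcommand{\coinv}{\operatorname{coinv}^*}
\newcommand{\Des}{\operatorname{Des}^*}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\NN}{\mathbb N}
\newcommand{\hE}{\widehat E}
\newcommand{\Sn}{\mathfrak S_n}

\title{Hall--Littlewood positivity of permuted basement, ASEP,\\
and quasisymmetric Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mandelshtam, Niergarth and Singh proved that, at $t=0$, ASEP polynomials are
positive in Demazure atoms and quasisymmetric Macdonald polynomials are positive
in quasisymmetric Schur functions. We remove the restriction $t=0$. We expand
every permuted basement Macdonald polynomial $E_\mu^\sigma(X;q,t)$ in Demazure
$t$-atoms, as a sum over non-attacking fillings in which no terms cancel. This
gives positive formulas for $f_\alpha(X;q,t)$, $G_\gamma(X;q,t)$ and
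$P_\lambda(X;q,t)$ in the nonsymmetric, quasisymmetric and symmetric
Hall--Littlewood bases. At $t=0$ it gives a combinatorial rule for the atom
coefficients for an arbitrary basement, which those authors left open. We also
extend the positivity to all reduced root systems, and determine exactly which
basements give positive expansions.
\end{abstract}

\section{Introduction}

The \textbf{Macdonald polynomials} $P_\lambda(X;q,t)$ \cite{Mac95} become the
Hall--Littlewood polynomials at $q=0$ and the $q$-Whittaker polynomials at $t=0$.
By the theorem of Lascoux and Sch\"utzenberger \cite{LS78}, the $q$-Whittaker
polynomials are Schur positive, with coefficients counted by the charge statistic.

This theorem has several refinements. Assaf \cite{Ass18} showed that the
\textbf{nonsymmetric Macdonald polynomials} $E_\mu(X;q,t)$ are key positive at
$t=0$, and Assaf and Gonz\'alez \cite{AG21} gave a formula for the coefficients.
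The $E_\mu$ belong to the larger family of \textbf{permuted basement Macdonald
polynomials} $E_\mu^\sigma$ \cite{Fer11,Ale19}. So do the \textbf{ASEP
polynomials} $f_\alpha$ \cite{CdGW15,CMW22}, whose partial sums are the
\textbf{quasisymmetric Macdonald polynomials} $G_\gamma$ \cite{CHMMW22}. The
starting point of this paper is the theorem of Mandelshtam, Niergarth and Singh
\cite{MNS26} that
\begin{equation}\label{eq:MNS}
f_\alpha(X;q,0)\in\sum_\beta\NN[q]\,\cA_\beta(X),\qquad
G_\gamma(X;q,0)\in\sum_\delta\NN[q]\,\mathrm{QS}_\delta(X),
\end{equation}
where the $\cA_\beta(X)$ are the Demazure atoms and the $\mathrm{QS}_\delta(X)$
are the quasisymmetric Schur functions \cite{HLMvW11}. They express the
coefficients through charge. Using a straightening rule of Dantas e Moura and
Mandelshtam (see \cite{DM26}), they deduce that every $E_\mu^\sigma(X;q,0)$ is
atom positive, and they ask for a combinatorial description of its coefficients.

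All of these results require $t=0$, and with the same bases they fail for $t>0$.
For instance,
\[
f_{(0,2)}(X;q,t)=\cA_{(0,2)}(X)-\frac{t(1-q)}{1-qt}\,\cA_{(1,1)}(X).
\]
However, the bases in \eqref{eq:MNS} are the $q=0$ specializations of the
polynomials being expanded, and this description makes sense for every $t$. It
leads to the \textbf{Demazure $t$-atoms} $\cA_\beta(X;t)=f_\beta(X;0,t)$, the
\textbf{quasisymmetric Hall--Littlewood polynomials} $G_\delta(X;0,t)$, and the
Hall--Littlewood polynomials. Positivity in $t$-atoms is known at $q=0$ for
permuted basements \cite{AS19}, and for the product of a $t$-atom with a
Hall--Littlewood polynomial \cite{DJL26}. It is not automatic. Alexandersson
\cite{Ale26} recently found a key polynomial whose $t$-atom expansion has a
negative term, and thereby disproved the atom positivity conjectures of
\cite{BHMPS25}.

We show that \eqref{eq:MNS} is the $t=0$ case of a positivity theorem in both
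parameters. Let $\cP$ be the set of finite sums of finite products of
\[
q,\qquad t,\qquad \frac{1-t}{1-q^at^b}\quad(a,b\ge1).
\]
An element of $\cP$ is nonnegative for $0\le q<1$ and $0\le t\le 1$. Its Taylor
coefficients in $q$ lie in $\NN[t,1-t]$, and its value at $t=0$ lies in $\NN[q]$.

\begin{restate}{thm:main}
For every composition $\mu$ and basement $\sigma$,
\[
E_\mu^\sigma(X;q,t)=\sum_{F\in\NAF(\mu,\sigma)}\wt(F)\,\cA_{\cont(F)}(X;t),
\]
where the sum is over non-attacking fillings and
\[
\wt(F)=q^{\maj(F)}\,t^{\coinv(F)+\tie(F)-\tw(\mu,\sigma)}
\prod_{F(u)\ne F(d(u))}\frac{1-t}{1-q^{\leg(u)+1}t^{\arm(u)+1}} .
\]
Every weight $\wt(F)$ lies in $\cP$.
\end{restate}

The statistics are defined in Section~\ref{sec:prelim}. Setting $t=0$ gives a
rule for the coefficients asked for in \cite{MNS26} (Corollary~\ref{cor:t0}).
Summing over basements gives the following parallel expansions.

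\begin{restate}{thm:triple}
There are coefficients in $\cP$, each an explicit sum of weights $\wt(F)$, with
\begin{align*}
f_\alpha(X;q,t)&=\sum_\beta C_{\alpha\beta}(q,t)\,\cA_\beta(X;t),\\
G_\gamma(X;q,t)&=\sum_\delta C^{\mathrm{qs}}_{\gamma\delta}(q,t)\,G_\delta(X;0,t),\\
P_\lambda(X;q,t)&=\sum_\nu C^{\mathrm{s}}_{\lambda\nu}(q,t)\,P_\nu(X;0,t).
\end{align*}
\end{restate}

To our knowledge this is new even for $P_\lambda$. It implies that the integral
form $J_\lambda(X;z^a,z^b)/(1-z)^{|\lambda|}$ is Hall--Littlewood positive over
$\NN[z]$ (Corollary~\ref{cor:J}). Finally, the positivity is not special to type
$A$ or to atoms.

\begin{restate}{thm:types}
Fix a reduced root system and elements $\sigma,\tau$ of its Weyl group. The
polynomials $E_\mu^\sigma(X;q,t)$ all have coefficients in $\cP$ in the basis
$\{E_\nu^\tau(X;0,t)\}_\nu$ if and only if $\sigma\le\tau$ in the right weak order.
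\end{restate}

In type $A$ at $t=0$, the case $\sigma=\tau=\mathrm{id}$ is the key positivity of
\cite{Ass18}, and the case $\tau=w_0$ is the atom positivity of \cite{MNS26}. In
type $A$ at $q=0$, the ``if'' direction is due to Alexandersson and Sawhney
\cite{AS19}. For path models of $E_\mu(X;q,0)$ in other types, see
\cite{LNSSS17,OS18}.

\subsection{Proof sketch}
The proof in \cite{MNS26} uses crystals, which are not available for general $t$.
We work in the affine Hecke algebra instead. Its generators $S_i=tT_i^{-1}$
satisfy $S_i^2=(1-t)S_i+t$, so the standard basis $\{S_w\}$ has nonnegative
structure constants for $0\le t\le1$. The intertwiners that build $E_\mu$ have the
form $S_i+(1-t)z/(1-z)$, so they preserve the cone spanned by this basis. The
vectors $S_w1$ are the polynomials $E_\nu(X;0,t)$ up to powers of $t$, and a twist
by $T_{w_0}$ turns them into $t$-atoms.

To obtain a formula, we let the basement be an \emph{affine} permutation and remove
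one cell of the diagram at a time. A letter placed in a cell moves up by one period
in the affine permutation. Letters are therefore compared first by how often they
have been used, and only then by their values. Two counting lemmas convert the
resulting power of $t$ into statistics on the filling.

The tools come from earlier work. The intertwiner recursion is due to Knop and Sahi
\cite{Kno97,Sah96}, and Ion \cite{Ion08} identified the $q=0$ polynomials with a
standard basis. Multiplying out intertwiners is the method of Ram and Yip
\cite{RY11}, who expand in monomials; see also \cite{MO17}. Collecting the terms
cell by cell follows Lenart \cite{Len09} and Guo and Ram \cite{GR21}, and our
Lemma~\ref{lem:cell} is an affine-basement version of the box-by-box recursion of
\cite{GR21}. What is added here is the expansion in the standard basis, its
positivity, and the statistics that compute it.

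Section~\ref{sec:prelim} introduces the fillings and the polynomials.
Section~\ref{sec:affine} develops affine basements. The three theorems are proved
in Section~\ref{sec:positive}, and Appendix~\ref{sec:comparison} compares our
formula with earlier ones.

\section{Preliminaries}\label{sec:prelim}

Fix $n\ge2$ and $X=(x_1,\dots,x_n)$. A \textbf{composition} is an element of
$\NN^n$. We write $\sort(\alpha)$ for its weakly decreasing rearrangement,
$\rev(\alpha)$ for its reversal, and $\alpha^+$ for the strong composition formed
by its nonzero parts. The longest element of $\Sn$ is $w_0$. The symbol
$\chi(\cdot)$ is $1$ on true statements and $0$ on false ones. Put
\[
N(\mu)=\sum_{i<j}\min(\mu_i,\mu_j),\qquad
\tw(\mu,\sigma)=\#\{i<j:\mu_i\le\mu_j,\ \sigma_i>\sigma_j\}.
\]

\subsection{Non-attacking fillings}

The \textbf{diagram} $\dg(\mu)$ has a cell $(r,i)$ in row $r$ and column $i$
whenever $1\le r\le\mu_i$. The \textbf{augmented diagram} also contains the
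\textbf{basement} cells $(0,1),\dots,(0,n)$. The \textbf{position} of $(r,i)$ is
$rn+i$, and the words ``earlier'' and ``later'' refer to positions. Two distinct
cells \textbf{attack} each other if their positions differ by less than $n$. For
every cell of the augmented diagram, let $\leg(r,i)=\mu_i-r$.

For $u=(r,i)\in\dg(\mu)$, let $d(u)=(r-1,i)$. Let $\Att(u)$ be the set of earlier
cells of the augmented diagram that attack $u$, and let
\[
\Arm(u)=\{v\in\Att(u):\leg(v)\le\leg(u)\},\qquad \arm(u)=|\Arm(u)|.
\]
These are the attacks, arms and legs of \cite{HHL08}.

A \textbf{non-attacking filling} $F\in\NAF(\mu,\sigma)$ assigns a letter in
$\{1,\dots,n\}$ to each cell of the augmented diagram, so that $F(0,i)=\sigma_i$
and attacking cells receive different letters. Its \textbf{content} $\cont(F)$
records how often each letter occurs outside the basement.

\begin{definition}[Heights]
For a cell $v$ and a letter $a$, let $c_v(a)$ be the number of cells of $\dg(\mu)$
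that are earlier than $v$ and contain $a$. The \textbf{height} of $v\in\dg(\mu)$ is
$h(v)=c_v(F(v))+1$. Basement cells have height $0$.
\end{definition}

\begin{definition}[Statistics]\label{def:stats}
Let $F\in\NAF(\mu,\sigma)$.
\begin{enumerate}[label=(\roman*)]
\item A cell $u\in\dg(\mu)$ is a \textbf{descent} if $h(u)\le h(d(u))$, or if
$h(u)=h(d(u))+1$ and $F(u)>F(d(u))$. Let $\Des(F)$ be the set of descents, and let
$\maj(F)=\sum_{u\in\Des(F)}(\leg(u)+1)$.
\item Let $u\in\dg(\mu)$ and $v\in\Arm(u)$. If $u$ is not a descent, then $(u,v)$ is
a \textbf{coinversion} when $h(d(u))<h(v)<h(u)$. If $u$ is a descent, then $(u,v)$
is a coinversion unless $h(u)\le h(v)\le h(d(u))$. Let $\coinv(F)$ be the number of
coinversions.
\item A \textbf{tie} is a pair $(v,a)$, consisting of a cell $v$ of the augmented
diagram and a letter $a>F(v)$, such that $c_v(a)=h(v)$ and no later cell attacking
$v$ contains $a$. Let $\tie(F)$ be the number of ties.
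\end{enumerate}
The \textbf{weight} of $F$ is
$\wt(F)=q^{\maj(F)}t^{\coinv(F)+\tie(F)-\tw(\mu,\sigma)}D(F)$, where
\[
D(F)=\prod_{\substack{u\in\dg(\mu)\\F(u)\ne F(d(u))}}
\frac{1-t}{1-q^{\leg(u)+1}t^{\arm(u)+1}} .
\]
\end{definition}

A descent satisfies $h(u)\le h(d(u))+1$, and a non-descent satisfies
$h(u)>h(d(u))$. It follows that
\begin{equation}\label{eq:triple}
\chi\bigl((u,v)\text{ is a coinversion}\bigr)
=\chi\bigl(h(d(u))<h(v)\bigr)+\chi\bigl(u\in\Des(F)\bigr)-\chi\bigl(h(u)\le h(v)\bigr).
\end{equation}

\begin{example}
Here are two fillings with $\mu=(3,2,0)$ and $\sigma=123$. Heights appear as
subscripts.
\[
F=\begin{array}{ccc}2_2\\1_2&3_1\\1_1&2_1\\\hline1_0&2_0&3_0\end{array}
\qquad\qquad
F'=\begin{array}{ccc}1_2\\3_1&2_2\\1_1&2_1\\\hline1_0&2_0&3_0\end{array}
\]
The filling $F$ has descents $(2,2)$ and $(3,1)$, the single coinversion
$((3,1),(2,2))$, and no ties. The filling $F'$ has the single descent $(2,1)$, no
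coinversions, and the single tie $((3,1),2)$. Hence
\[
\wt(F)=\frac{q^2t(1-t)^2}{(1-qt)(1-qt^2)},\qquad
\wt(F')=\frac{q^2t(1-t)^2}{(1-q^2t^2)(1-qt^2)}.
\]
\end{example}

\subsection{Nonsymmetric Macdonald polynomials}

For $1\le i<n$, define operators on Laurent polynomials by
\[
T_if=t\,s_if+(t-1)\frac{f-s_if}{1-x_i/x_{i+1}},\qquad S_i=T_i+1-t .
\]
Both families satisfy the braid relations, so $T_\sigma$ and $S_\sigma$ are defined
for $\sigma\in\Sn$. We have $S_iT_i=t$, $S_i^2=(1-t)S_i+t$ and $S_i1=1$. The first
of these gives
\begin{equation}\label{eq:TS}
T_\tau S_\rho=t^{\ell(\rho)}T_{\tau\rho}
\qquad\text{whenever }\ell(\tau\rho)=\ell(\tau)-\ell(\rho).
\end{equation}

Let $E_\mu=E_\mu(X;q,t)$ be the monic nonsymmetric Macdonald polynomial in the
conventions of \cite{HHL08}. Put $\hE_\mu=t^{-N(\mu)}E_\mu$ and
$\Pi=t^{1-n}x_1T_1\cdots T_{n-1}$. We use $\hE_0=1$ and the following known rules
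\cite{Kno97,Sah96,HHL08,GR21}.
\begin{enumerate}[label=(K\arabic*)]
\item $\hE_{(\mu_n+1,\mu_1,\dots,\mu_{n-1})}=\Pi\hE_\mu$.
\item If $\mu_i>\mu_{i+1}$, then
$\hE_{s_i\mu}=\bigl(S_i+\frac{(1-t)z}{1-z}\bigr)\hE_\mu$, where
$z=q^{\leg(u)+1}t^{\arm(u)}$ and $u=(\mu_{i+1}+1,i)\in\dg(\mu)$.
\item If $\mu_i=\mu_{i+1}$, then $S_i\hE_\mu=\hE_\mu$.
\end{enumerate}
Rule (K1) is usually stated as
$E_{(\mu_n+1,\mu_1,\dots,\mu_{n-1})}=q^{\mu_n}x_1E_\mu(x_2,\dots,x_n,q^{-1}x_1)$.
To obtain our form, substitute the eigenvalue equation of the last Cherednik
operator,
\[
q^{\mu_n}E_\mu(x_2,\dots,x_n,q^{-1}x_1)
=t^{-\#\{i<n:\mu_i\le\mu_n\}}\,T_1\cdots T_{n-1}E_\mu .
\]

\subsection{Permuted basements and the Hall--Littlewood bases}

The permuted basement Macdonald polynomial is
\begin{equation}\label{eq:defE}
E_\mu^\sigma=t^{-\tw(\mu,\sigma)}\,T_\sigma E_\mu .
\end{equation}
The papers \cite{Ale19,MNS26} list columns in the opposite order and would call
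this $E_{\rev(\mu)}^{\rev(\sigma)}$. The monomial formula of
\cite{HHL08,Fer11,Ale19} shows that the monomial coefficients of $E_\mu^\sigma$ lie
in $\cP$. In particular, they are regular at $t=0$.

Given $\alpha$, let $\lambda=\sort(\alpha)$, and let $\sigma(\alpha)$ be the
shortest permutation $\sigma$ with $\alpha_{\sigma_i}=\lambda_i$ for all $i$. Then
$\tw(\lambda,\sigma(\alpha))=0$, and we have \cite{CdGW15,CMW22,CHMMW22}
\begin{equation}\label{eq:refine}
f_\alpha=T_{\sigma(\alpha)}E_\lambda,\qquad
G_\gamma=\sum_{\alpha^+=\gamma}f_\alpha,\qquad
P_\lambda=\sum_{\sort(\alpha)=\lambda}f_\alpha .
\end{equation}
The polynomials $G_\gamma$ are quasisymmetric \cite{CHMMW22}.

The $t$-atom $\cA_\beta(X;t)=f_\beta(X;0,t)$ equals $x^\beta$ plus a
$\mathbb Z[t]$-combination of monomials $x^\nu$ with $\sort(\nu)<\sort(\beta)$ in
dominance order \cite{Ale19}. Hence the $\cA_\beta(X;t)$, the $G_\delta(X;0,t)$ and
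the $P_\nu(X;0,t)$ are bases of the polynomials, the quasisymmetric polynomials and
the symmetric polynomials in $X$, respectively. At $t=0$ they become the Demazure
atoms, the quasisymmetric Schur polynomials and the Schur polynomials.

The next lemma lets us pass to $t=0$ term by term.

\begin{lemma}\label{lem:nocancel}
Let $C=\sum_kq^{m_k}t^{e_k}D_k$ be a finite sum, where $m_k\in\NN$,
$e_k\in\mathbb Z$, and each $D_k$ is a product of factors $(1-t)/(1-q^at^b)$ with
$a,b\ge1$. If $C$ is regular at $t=0$, then $e_k\ge0$ for every $k$.
\end{lemma}

\begin{proof}
Let $e=\min_ke_k$. Each $D_k$ equals $1$ at $t=0$. So $t^{-e}C$ takes the nonzero
value $\sum_{e_k=e}q^{m_k}$ at $t=0$, and $C$ has a pole there if $e<0$.
\end{proof}

\section{Affine basements}\label{sec:affine}

\subsection{Windows and $t$-atoms}

An (extended) \textbf{affine permutation} is a bijection $w$ of $\mathbb Z$ with
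$w(i+n)=w(i)+n$. Its \textbf{window} is $(w_1,\dots,w_n)=(w(1),\dots,w(n))$. The
shift $\pi(i)=i+1$ has length $0$, and $w\pi$ has window $(w_2,\dots,w_n,w_1+n)$.
For $1\le i<n$, we have $\ell(ws_i)>\ell(w)$ exactly when $w_i<w_{i+1}$.

Put $S_0=\Pi^{-1}S_1\Pi$. The operators $S_0,\dots,S_{n-1},\Pi$ satisfy the
relations of the extended affine Hecke algebra: the braid and quadratic relations,
and $\Pi S_i\Pi^{-1}=S_{i+1}$ with indices modulo $n$ \cite{RY11,GR21}. So there are
operators $S_w$, extending those for $\Sn$, such that $S_\pi=\Pi$ and
\begin{equation}\label{eq:mult}
S_{ww'}=S_wS_{w'}\qquad\text{whenever }\ell(ww')=\ell(w)+\ell(w').
\end{equation}

We encode a letter $a$ at \textbf{level} $h$ by the integer
$\langle a,h\rangle=nh+n+1-a$. Then $\langle a,h\rangle+n=\langle a,h+1\rangle$, and
\begin{equation}\label{eq:order}
\langle a,h\rangle<\langle b,h'\rangle
\iff h<h',\ \text{ or }\ h=h'\text{ and }a>b .
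\end{equation}
Every window contains each letter exactly once. We say that $w$ has
\textbf{content} $\beta$ if each letter $a$ appears in its window at level
$\beta_a$. For example, if $\sigma\in\Sn$, then $w_0\sigma$ has window
$(\langle\sigma_1,0\rangle,\dots,\langle\sigma_n,0\rangle)$ and content $0$. Put
\[
\psi(\beta)=\#\{b<a:\beta_b\ge\beta_a\}.
\]

\begin{lemma}\label{lem:atom}
If $w$ has content $\beta\in\NN^n$, then
$T_{w_0}S_w1=t^{\psi(\beta)-N(\beta)}\cA_\beta(X;t)$.
\end{lemma}

\begin{proof}
Let $\nu=\rev(\beta)$, so that the window of $w$ consists of the integers
$r+n\nu_r$ for $1\le r\le n$. The affine permutations with this property form a
coset $w\Sn$. Since $S_i1=1$ for $1\le i<n$, the polynomial $B_\nu=S_w1$ depends
only on $\nu$.

We have $B_0=1$ and $\Pi B_\nu=S_{\pi w}1=B_{(\nu_n+1,\nu_1,\dots,\nu_{n-1})}$. If
$\nu_i>\nu_{i+1}$, then $w^{-1}(i)<w^{-1}(i+1)$, so $\ell(s_iw)>\ell(w)$ and
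$S_iB_\nu=B_{s_i\nu}$. These are the rules (K1) and (K2) at $q=0$, and they reach
every composition from $0$. Hence $B_\nu=\hE_\nu(X;0,t)$.

Let $\lambda=\sort(\nu)$, and let $\rho\in\Sn$ be the shortest permutation with
$\rho\lambda=\nu$. Then $B_\nu=S_\rho B_\lambda$ and
$\ell(\rho)=\#\{b<a:\beta_b>\beta_a\}$. By \eqref{eq:TS},
\[
T_{w_0}B_\nu=t^{\ell(\rho)-N(\beta)}\,T_{w_0\rho}E_\lambda(X;0,t).
\]
The permutation $w_0\rho$ is the longest one that sends $\lambda$ to $\beta$. It is
therefore $\sigma(\beta)$ times the longest element of the stabilizer of $\lambda$,
and that element has length $\#\{b<a:\beta_b=\beta_a\}$. By (K3), each generator
$T_i$ of the stabilizer acts on $E_\lambda$ by $t$. The claim now follows from
\eqref{eq:refine}.
\end{proof}

\subsection{Removing one cell}

\begin{lemma}\label{lem:cell}
Let $\nu=(0^{k-1},m,\nu_{k+1},\dots,\nu_n)$ with $m\ge1$, and put
\[
\nu^-=(0^{k-1},\nu_{k+1},\dots,\nu_n,m-1),\qquad
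e=\#\{i>k:\nu_i<m\},\qquad z=q^mt^{e+1}.
\]
Let $w$ be an affine permutation. Sort $w_1,\dots,w_k$ as $y_1<\dots<y_k$, and
define $p$ by $w_k=y_p$. For $1\le j\le k$, let $w^{(j)}$ have window
$(y_1,\dots,y_{j-1},y_{j+1},\dots,y_k,w_{k+1},\dots,w_n,y_j+n)$. Then
\[
S_w\hE_\nu=\sum_{j=1}^kt^{k-j}\kappa_{p,j}\,S_{w^{(j)}}\hE_{\nu^-},
\qquad
\kappa_{p,j}=\begin{cases}
1&j=p,\\
(1-t)/(1-z)&j>p,\\
q^mt^e(1-t)/(1-z)&j<p.
\end{cases}
\]
\end{lemma}

\begin{proof}
By (K1), $V_1=\Pi\hE_{\nu^-}$ equals $\hE_{(m,0^{k-1},\nu_{k+1},\dots,\nu_n)}$. Put
$V_j=S_{j-1}\cdots S_1V_1$ for $j\le k$. By (K3), $V_1$ is fixed by
$S_2,\dots,S_{k-1}$. The braid and quadratic relations then give, for $1\le i<k$,
\begin{equation}\label{eq:V}
S_iV_i=V_{i+1},\qquad S_iV_{i+1}=(1-t)V_{i+1}+tV_i,\qquad
S_iV_j=V_j\quad(j\ne i,i+1).
\end{equation}
Put $H_p=\sum_{j=1}^kt^{k-j}\kappa_{p,j}V_j$ for $1\le p\le k$.

We first show that $\hE_\nu=H_k$. This is clear if $k=1$. Otherwise, use (K2) to
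move the part $m$ from column $1$ to column $k$. The step from column $j$ to column
$j+1$ has parameter $z_j=q^mt^{e+k-j}$. We claim that after $r\ge1$ steps we obtain
\[
V_{r+1}+\frac{1-t}{1-z_r}\sum_{j\le r}z_jV_j .
\]
This holds for $r=1$. By \eqref{eq:V}, the next step sends $V_{r+1}$ to
$V_{r+2}+\frac{(1-t)z_{r+1}}{1-z_{r+1}}V_{r+1}$. It multiplies each $V_j$ with
$j\le r$ by
\[
1+\frac{(1-t)z_{r+1}}{1-z_{r+1}}=\frac{1-z_r}{1-z_{r+1}},
\]
since $z_r=tz_{r+1}$. This proves the claim. As $z_{k-1}=z$, the case $r=k-1$ says
that $\hE_\nu=H_k$.

Next we show that $S_{p-1}H_p=H_{p-1}$ for $p\ge2$. Only the terms in $V_{p-1}$ and
$V_p$ are affected, and \eqref{eq:V} gives
\[
S_{p-1}\,t^{k-p}\Bigl(V_p+\frac{(1-t)z}{1-z}V_{p-1}\Bigr)
=t^{k-p+1}V_{p-1}+t^{k-p}\frac{1-t}{1-z}V_p ,
\]
as required. Thus $S_pS_{p+1}\cdots S_{k-1}\hE_\nu=H_p$.

By (K3), reordering $w_1,\dots,w_{k-1}$ does not change $S_w\hE_\nu$, so we may
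assume that these entries increase. Let $w'$ have window
$(y_1,\dots,y_k,w_{k+1},\dots,w_n)$. Then $w=w's_ps_{p+1}\cdots s_{k-1}$ and
$w^{(j)}=w's_{j-1}\cdots s_1\pi$, and lengths add in both products. By
\eqref{eq:mult}, $S_w\hE_\nu=S_{w'}H_p$ and $S_{w'}V_j=S_{w^{(j)}}\hE_{\nu^-}$.
\end{proof}

Let $F\in\NAF(\mu,\sigma)$ and $u\in\dg(\mu)$. A letter is \textbf{available} at $u$
if it does not occur in $\Att(u)$. Define
\begin{align*}
g_1(u)&=\#\{b\text{ available at }u:\ c_u(b)\ge h(u)\},\\
g_2(u)&=\#\{b\text{ available at }u:\ c_u(b)=h(u)-1\text{ and }b<F(u)\}.
\end{align*}

\begin{prop}\label{prop:raw}
There are affine permutations $w(F)$ of content $\cont(F)$ such that
\[
S_{w_0\sigma}\hE_\mu=\sum_{F\in\NAF(\mu,\sigma)}q^{\maj(F)}t^{g(F)}D(F)\,S_{w(F)}1,
\]
where $g(F)=\sum_{u\in\dg(\mu)}\bigl(g_1(u)+g_2(u)\bigr)+\sum_{u\in\Des(F)}\arm(u)$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:cell} once for each cell of $\dg(\mu)$, in order of position.
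Let $u$ be the current cell, let $v_1,\dots,v_{n-k}$ be the cells of $\Att(u)$ in
order, and put $v_0=d(u)$. We claim that the terms $S_w\hE_\nu$ present at this
stage are indexed by the non-attacking fillings of the cells before $u$, and that
they satisfy the following conditions.
\begin{enumerate}[label=(\alph*)]
\item $\nu=(0^{k-1},\leg(v_0),\leg(v_1),\dots,\leg(v_{n-k}))$.
\item $w_{k+i}=\langle F(v_i),h(v_i)\rangle$ for $0\le i\le n-k$.
\item Each letter $a$ appears in the window of $w$ at level $c_u(a)$.
\end{enumerate}
For the first cell of $\dg(\mu)$, these hold with $w=w_0\sigma$ and $\nu=\mu$.

Suppose that they hold at $u$. By (a), Lemma~\ref{lem:cell} applies with
$m=\leg(u)+1$ and $e=\arm(u)$. By (b), the letters in $y_1,\dots,y_k$ are exactly
the available ones. So choosing $j$ amounts to choosing a non-attacking value
$F(u)$, and (c) gives $y_j=\langle F(u),h(u)-1\rangle$. After this step, the last
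$n-k+1$ entries of $w^{(j)}$ and of $\nu^-$ record the letters, heights and legs of
$v_1,\dots,v_{n-k},u$, and the level of $F(u)$ has risen by one. If $u'$ is the next
cell of $\dg(\mu)$, then $d(u')$ is the first cell of this list with positive leg,
and the cells after it in the list form $\Att(u')$. Hence (a)--(c) hold at $u'$. If
$u$ is the last cell, then $\nu^-=0$ and $w^{(j)}$ has content $\cont(F)$.

It remains to read off the coefficient at $u$. By (b),
$y_p=\langle F(d(u)),h(d(u))\rangle$. Thus $j=p$ exactly when $F(u)=F(d(u))$. By
\eqref{eq:order}, $j<p$ exactly when $u$ is a descent, and the number $k-j$ of
entries $y_i>y_j$ is $g_1(u)+g_2(u)$. Multiplying these coefficients over all $u$
gives the formula.
\end{proof}

\subsection{The exponent of $t$}

In the next two lemmas, $F\in\NAF(\mu,\sigma)$ has content $\beta$, and $u$ runs
over $\dg(\mu)$.

\begin{lemma}\label{lem:coinv}
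$\displaystyle\coinv(F)=N(\mu)-N(\beta)+\sum_ug_1(u)+\sum_{u\in\Des(F)}\arm(u)$.
\end{lemma}

\begin{proof}
In Lemma~\ref{lem:cell} we have $N(\nu)-N(\nu^-)=\#\{i>k:\nu_i\ge m\}$. Summing over
the steps in the proof of Proposition~\ref{prop:raw} gives
\[
N(\mu)=\sum_u|\Att(u)\setminus\Arm(u)| .
\]
Filling the cell $u$ increases the value of $N$ on the partial content by
$\#\{b:c_u(b)\ge h(u)\}$. The letters that are not available at $u$ are the $F(v)$
with $v\in\Att(u)$. They are distinct, and $c_u(F(v))=h(v)$ because every cell
between $v$ and $u$ attacks $v$. Therefore
\[
N(\beta)=\sum_u\Bigl(g_1(u)+\#\{v\in\Att(u):h(u)\le h(v)\}\Bigr).
\]
So the right side of the lemma equals
\[
\sum_u\sum_{v\in\Arm(u)}\Bigl(\chi(u\in\Des(F))-\chi(h(u)\le h(v))\Bigr)
+\sum_u\ \sum_{v\in\Att(u)\setminus\Arm(u)}\chi(h(v)<h(u)).
\]
In the second sum $\leg(v)>\leg(u)\ge0$, so $v=d(u')$ for a cell $u'$. The condition
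$v\in\Att(u)\setminus\Arm(u)$ is then equivalent to $u\in\Arm(u')$. Thus the second
sum is the sum of $\chi(h(d(u'))<h(u))$ over all $u'$ and all non-basement cells
$u\in\Arm(u')$. Basement cells have height $0$ and may be included without changing
the sum. Now apply \eqref{eq:triple}.
\end{proof}

\begin{lemma}\label{lem:tie}
$\displaystyle\tie(F)=\psi(\beta)-\ell(w_0\sigma)+\sum_ug_2(u)$.
\end{lemma}

\begin{proof}
Fix letters $a>b$. Let $a_0<a_1<\dots<a_{\beta_a}$ be the positions of the cells
containing $a$, starting with the basement cell, and put $a_j=\infty$ for
$j>\beta_a$. Define $b_j$ in the same way. For $0\le j\le\beta_b$, let
$R_j=\chi(a_{j+1}\ge b_j+n)$. Consecutive occurrences of a letter are at least $n$
positions apart, so
\begin{equation}\label{eq:R}
R_j=1\qquad\text{if }b_j\le a_j\text{ or }b_{j+1}\le a_{j+1}.
\end{equation}

The cell in position $b_j$ forms a tie with $a$ exactly when $a_j<b_j$ and $R_j=1$.
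(For $j=0$, the inequality $a_0<b_0$ is forced because basement cells attack one
another.) By \eqref{eq:R}, the number of ties $(v,a)$ with $F(v)=b$ is
\[
\sum_{j=0}^{\beta_b}\bigl(R_j-\chi(b_j\le a_j)\bigr).
\]
The letter $b$ is counted by $g_2$ at the cell in position $a_{j+1}$ exactly when
$a_{j+1}<b_{j+1}$ and $R_j=1$. By \eqref{eq:R}, the number of cells containing $a$
at which $g_2$ counts $b$ is
\[
\sum_{j=0}^{\beta_b}\bigl(R_j-\chi(b_{j+1}\le a_{j+1})\bigr).
\]
The first count minus the second telescopes to
$\chi(\beta_a\le\beta_b)-\chi(b_0<a_0)$. Summed over all $a>b$, this is
$\psi(\beta)-\#\{i<j:\sigma_i<\sigma_j\}=\psi(\beta)-\ell(w_0\sigma)$.
\end{proof}

\section{Positive expansions}\label{sec:positive}

\subsection{The $t$-atom expansion of $E_\mu^\sigma(X;q,t)$}

\begin{theorem}\label{thm:main}
For every composition $\mu$ and every $\sigma\in\Sn$,
\[
E_\mu^\sigma(X;q,t)=\sum_{F\in\NAF(\mu,\sigma)}\wt(F)\,\cA_{\cont(F)}(X;t).
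\]
Moreover, $\coinv(F)+\tie(F)\ge\tw(\mu,\sigma)$ for every $F$, so that
$\wt(F)\in\cP$.
\end{theorem}

\begin{proof}
By \eqref{eq:TS},
$T_\sigma E_\mu=t^{N(\mu)-\ell(w_0\sigma)}\,T_{w_0}S_{w_0\sigma}\hE_\mu$. Apply
Proposition~\ref{prop:raw} and then Lemma~\ref{lem:atom}. A filling $F$ of content
$\beta$ contributes $q^{\maj(F)}D(F)\cA_\beta(X;t)$ times $t$ to the power
\[
N(\mu)-\ell(w_0\sigma)+g(F)+\psi(\beta)-N(\beta).
\]
By Lemmas~\ref{lem:coinv} and~\ref{lem:tie}, this exponent is $\coinv(F)+\tie(F)$.
The formula follows from \eqref{eq:defE}.

The monomial coefficients of $E_\mu^\sigma$ are regular at $t=0$, and the $t$-atoms
are unitriangular over $\mathbb Z[t]$ with respect to monomials. Hence the
coefficient of each $\cA_\beta(X;t)$ is regular at $t=0$. Lemma~\ref{lem:nocancel}
now gives the inequality.
\end{proof}

\begin{cor}\label{cor:t0}
The coefficient of the Demazure atom $\cA_\beta(X)$ in $E_\mu^\sigma(X;q,0)$ is
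$\sum_Fq^{\maj(F)}$, summed over the fillings $F\in\NAF(\mu,\sigma)$ of content
$\beta$ with $\coinv(F)+\tie(F)=\tw(\mu,\sigma)$. For an ASEP polynomial, these are
the fillings of content $\beta$ with no coinversions and no ties.
\end{cor}

\begin{proof}
Set $t=0$ in Theorem~\ref{thm:main}. For an ASEP polynomial, $\tw=0$.
\end{proof}

\begin{example}
Take $n=2$, $\mu=(3,0)$ and $\sigma=21$, so that $E_\mu^\sigma=f_{(0,3)}$. Put
$A=\frac{1-t}{1-qt}$ and $B=\frac{1-t}{1-q^2t}$. The four fillings have first
columns $222$, $221$, $212$ and $211$, read upward from row $1$. Their weights are
$1$, $qA$, $q^3tAB$ and $q^2tB$. Therefore
\[
f_{(0,3)}=\cA_{(0,3)}(X;t)+(qA+q^3tAB)\,\cA_{(1,2)}(X;t)+q^2tB\,\cA_{(2,1)}(X;t).
\]
At $t=0$ this becomes $\cA_{(0,3)}(X)+q\cA_{(1,2)}(X)$.
\end{example}

\subsection{Expansions of $f_\alpha$, $G_\gamma$ and $P_\lambda$}

For compositions $\alpha$ and $\beta$, let $C_{\alpha\beta}$ be the sum of $\wt(F)$
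over all $F\in\NAF(\sort(\alpha),\sigma(\alpha))$ of content $\beta$. Let
$\gamma,\delta$ be strong compositions and $\lambda,\nu$ partitions, each with at
most $n$ parts. Padding $\delta$, $\lambda$ and $\nu$ with trailing zeros, put
\[
C^{\mathrm{qs}}_{\gamma\delta}=\sum_{\alpha^+=\gamma}C_{\alpha\delta},\qquad
C^{\mathrm s}_{\lambda\nu}=\sum_{\sort(\alpha)=\lambda}C_{\alpha\nu}.
\]

\begin{theorem}\label{thm:triple}
These coefficients lie in $\cP$, and
\[
f_\alpha=\sum_\beta C_{\alpha\beta}\,\cA_\beta(X;t),\qquad
G_\gamma=\sum_\delta C^{\mathrm{qs}}_{\gamma\delta}\,G_\delta(X;0,t),\qquad
P_\lambda=\sum_\nu C^{\mathrm s}_{\lambda\nu}\,P_\nu(X;0,t).
\]
\end{theorem}

\begin{proof}
The first identity is a case of Theorem~\ref{thm:main}. Since $G_\gamma$ is
quasisymmetric, it is a linear combination of the polynomials
$G_\delta(X;0,t)=\sum_{\beta^+=\delta}\cA_\beta(X;t)$. No $t$-atom occurs in two of
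these sums. So the coefficient of $G_\delta(X;0,t)$ in $G_\gamma$ equals the
coefficient of $\cA_\delta(X;t)$, which is $C^{\mathrm{qs}}_{\gamma\delta}$ by
\eqref{eq:refine}. The same argument applies to $P_\lambda$.
\end{proof}

At $t=0$ the first two identities give \eqref{eq:MNS}. The third contains the
Kostka--Foulkes polynomials in two ways:
$C^{\mathrm s}_{\lambda\nu}(q,0)=K_{\nu'\lambda'}(q)$ and, because
$P_\lambda(X;t,t)=s_\lambda$, also
$C^{\mathrm s}_{\lambda\nu}(t,t)=K_{\lambda\nu}(t)$.

Recall from \cite[VI.8]{Mac95} that $J_\lambda=c_\lambda P_\lambda$, where
\[
c_\lambda=\prod_{(r,i)\in\dg(\lambda)}
\Bigl(1-q^{\lambda_i-r}\,t^{1+\#\{j>i:\lambda_j\ge r\}}\Bigr).
\]

\begin{cor}\label{cor:J}
For all positive integers $a$ and $b$,
\[
\frac{J_\lambda(X;z^a,z^b)}{(1-z)^{|\lambda|}}\in\sum_\nu\NN[z]\,P_\nu(X;0,z^b).
\]
\end{cor}

\begin{proof}
Let $F\in\NAF(\lambda,\sigma)$. Since $\lambda$ is a partition, a cell $u$ in row
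$1$ has $|\Att(u)|=n-1$. By induction along the row, row $1$ of $F$ repeats the
basement, so it contributes nothing to $D(F)$.

Now let $u=(r,i)$ with $r\ge2$. Let $i\mapsto i^*$ be the involution that reverses
each block of equal parts of $\lambda$. Then
\[
\arm(u)=\#\{j<i:\lambda_j=\lambda_i\}+\#\{j>i:r-1\le\lambda_j<\lambda_i\}
=\#\{j>i^*:\lambda_j\ge r-1\}.
\]
So $1-q^{\leg(u)+1}t^{\arm(u)+1}$ is the factor of $c_\lambda$ at the cell
$(r-1,i^*)$, and different cells $u$ use different factors. It follows that
$c_\lambda\wt(F)$ is a monomial in $q,t$ times a product of $|\lambda|$ binomials
$1-q^kt^l$ with $k\ge0$ and $l\ge1$. After we substitute $q=z^a$ and $t=z^b$, each
binomial divided by $1-z$ lies in $\NN[z]$. Apply Theorem~\ref{thm:triple}.
\end{proof}

Bhattacharya has conjectured Hall--Littlewood positivity for normalized integral
forms; Corollary~\ref{cor:J} should be compared with
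\cite[Conjecture~1.5]{BDHT26}. The case $a=1$ would also follow from Haglund's Schur
positivity conjecture (see \cite{Bha23}), which we do not prove.

\subsection{Other basements and other root systems}

Consider a reduced affine root system of untwisted or dual untwisted type, with all
Hecke parameters equal to $t$. Let $\Lambda$ be the weight lattice, $W_0$ the finite
Weyl group, and $W=\Lambda\rtimes W_0$. For $\mu\in\Lambda$, let $m_\mu$ be the
shortest element of the coset $\mu W_0$. We use two facts from \cite{RY11,OS18}. In
the notation of \cite{OS18}, our $S_i$ is $t^{1/2}(T_i^Y)^{-1}$.

\begin{enumerate}[label=(R\arabic*)]
\item There are operators $S_w$ $(w\in W)$ on the polynomial representation that
satisfy \eqref{eq:mult} and $S_i^2=(1-t)S_i+t$. For $i\ne0$ we have $S_i1=1$, and
$T_i=S_i-1+t$ is the Demazure--Lusztig operator. If
$m_\mu=\pi s_{i_1}\cdots s_{i_l}$ is a reduced expression with $\ell(\pi)=0$, then
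$E_\mu$ is a power of $t^{1/2}$ times
\[
S_\pi\Bigl(S_{i_1}+\frac{(1-t)z_1}{1-z_1}\Bigr)\cdots
\Bigl(S_{i_l}+\frac{(1-t)z_l}{1-z_l}\Bigr)1,
\qquad z_j=q^{a_j}t^{b_j},\quad a_j,b_j\ge1 .
\]
\item For $\sigma\in W_0$, the coefficient of $x^{\sigma\mu}$ in $T_\sigma E_\mu$ is
a power of $t$. Dividing by it defines $E_\mu^\sigma$. The other monomials of
$E_\mu^\sigma$ are $x^{\sigma\nu}$ with $m_\nu<m_\mu$ in Bruhat order. Their
coefficients lie in $\mathbb Q(q,t)$ and are regular at $t=0$.
\end{enumerate}

The regularity in (R2) holds term by term in the Ram--Yip formula, by the estimate
behind the $t\to0$ limit in \cite{OS18}. A walk carries the factor $t^{\ell/2}$,
where $\ell$ is the length of its final direction. A positive fold contributes a
factor of order $t^{-1/2}$ and raises $\ell$ by at least $1$. A negative fold at
step $j$ contributes a factor of order $t^{b_j-1/2}$ and lowers $\ell$ by at most
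$2b_j-1$. Both facts also hold for the $GL_n$ polynomials of
Section~\ref{sec:prelim}.

Write $\sigma\le\tau$ if $\ell(\sigma)+\ell(\sigma^{-1}\tau)=\ell(\tau)$. This is the
right weak order.

\begin{theorem}\label{thm:types}
For $\sigma,\tau\in W_0$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\sigma\le\tau$.
\item For every $\mu$, the coefficients of $E_\mu^\sigma(X;q,t)$ in the basis
$\{E_\nu^\tau(X;0,t)\}_\nu$ lie in $\cP$.
\end{enumerate}
\end{theorem}

\begin{proof}
Setting $q=0$ in (R1) shows that, for $w\in\nu W_0$, the polynomial
$T_\tau S_w1=T_\tau S_{m_\nu}1$ is a power of $t^{1/2}$ times $E_\nu^\tau(X;0,t)$.

Assume (a). By \eqref{eq:TS}, $T_\sigma$ is a power of $t$ times
$T_\tau S_{\tau^{-1}\sigma}$. Apply this operator to the product in (R1). Starting
from $S_{\tau^{-1}\sigma}S_\pi=S_{\tau^{-1}\sigma\pi}$, multiply out from left to
right using
\[
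S_w\Bigl(S_i+\frac{(1-t)z}{1-z}\Bigr)=
\begin{cases}
S_{ws_i}+\dfrac{(1-t)z}{1-z}\,S_w&\text{if }ws_i>w,\\[8pt]
t\,S_{ws_i}+\dfrac{1-t}{1-z}\,S_w&\text{if }ws_i<w.
\end{cases}
\]
The coefficient $C$ of $E_\nu^\tau(X;0,t)$ is then a sum of terms $q^mt^eD$, where
$m\in\NN$, $e\in\frac12\mathbb Z$, and $D$ is a product of factors $(1-t)/(1-z_j)$.
By the unitriangularity in (R2), $C$ lies in $\mathbb Q(q,t)$ and is regular at
$t=0$. The terms with $e\notin\mathbb Z$ must therefore sum to zero. Each of them is
positive for $0<q,t<1$, so there are none. Lemma~\ref{lem:nocancel} now gives
$C\in\cP$.

Assume that (a) fails, and take $\mu$ regular dominant. For $\rho\in W_0$ we have
$m_{\rho\mu}=\rho m_\mu$, and lengths add. So the polynomials
$T_\tau S_\rho E_\mu(X;0,t)$ are distinct basis elements, up to powers of $t^{1/2}$.
It therefore suffices to show that, for some $0<t<1$, some $S_\rho$ has a negative
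coefficient in $t^{\ell(\tau)}T_\tau^{-1}T_\sigma=S_{\tau^{-1}}T_\sigma$.

Choose a reduced word $\sigma=s_{i_1}\cdots s_{i_l}$ and multiply out using
\[
S_wT_i=\begin{cases}
S_{ws_i}-(1-t)S_w&\text{if }ws_i>w,\\
tS_{ws_i}&\text{if }ws_i<w.
\end{cases}
\]
Since (a) fails, the length increases at some step $j$ of the chain
$\tau^{-1},\tau^{-1}s_{i_1},\dots,\tau^{-1}\sigma$. Let
$\rho=\tau^{-1}s_{i_1}\cdots s_{i_{j-1}}s_{i_{j+1}}\cdots s_{i_l}$. Deleting
different single letters from a reduced word gives different elements, none equal to
the original. Hence the coefficient of $S_\rho$ is $-(1-t)+O((1-t)^2)$. This is
negative for $t$ slightly less than $1$.
\end{proof}

The computation at the end of the proof of Lemma~\ref{lem:atom} works in every type.
It shows that the $E_\nu^{w_0}(X;0,t)$ are the polynomials $T_\rho x^\lambda$, with
$\lambda$ dominant and $\rho$ shortest in its coset modulo the stabilizer of
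$\lambda$. At $t=0$ these are the Demazure atoms. Since $\sigma\le w_0$ for every
$\sigma$, we obtain the following.

\begin{cor}
For every root system as above, every $E_\mu^\sigma(X;q,0)$ is an
$\NN[q]$-combination of Demazure atoms.
\end{cor}

\appendix
\section{Comparison to earlier formulas}\label{sec:comparison}

\subsection{The monomial formula}
The formula of \cite{HHL08,Fer11} expands $E_\mu^\sigma$ in monomials. It runs over
the same set $\NAF(\mu,\sigma)$ as Theorem~\ref{thm:main} and has the same factors
$D(F)$. Thus one may replace every monomial $x^\beta$ in it by $\cA_\beta(X;t)$ at
the cost of changing only the powers of $q$ and $t$. Neither formula has
cancellation. Consequently, for generic $q$ and $t$, the $t$-atom $\cA_\beta(X;t)$
occurs in $E_\mu^\sigma$ if and only if the monomial $x^\beta$ does.

\subsection{The charge formula}
A filling $F\in\NAF(\lambda,\sigma(\alpha))$ of content $\beta$ determines a tableau
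$Q(F)$: for each cell $(r,i)\in\dg(\lambda)$, place an entry $r$ in row $h(r,i)$,
and sort the rows. The letters in a row of $F$ are distinct, so the entries $r$ form
a horizontal strip. Hence $Q(F)$ is semistandard of shape $\sort(\beta)'$ and
content $\lambda'$. The charge formula of \cite{MNS26} runs over a subset of these
same tableaux.

Expansions in a basis are unique, so $C_{\alpha\beta}(q,0)$ equals the charge
generating function of \cite{MNS26}. Our proofs do not use that formula, and we have
not matched the two sums term by term.

\begin{question}
On fillings with no coinversions and no ties, does $F\mapsto Q(F)$ agree with the
recording tableau of the collapsing map used in \cite{MNS26}, under a natural
correspondence between these fillings and multiline queues?
\end{question}

\begin{thebibliography}{99}\small
\bibitem{Ale19} P.~Alexandersson, Non-symmetric Macdonald polynomials and
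Demazure--Lusztig operators, \emph{S\'em. Lothar. Combin.} 76 (2019), B76d.
\bibitem{Ale26} P.~Alexandersson, Counterexamples to flagged LLT and nonsymmetric
Macdonald atom positivity, arXiv:2611.16899.
\bibitem{AS19} P.~Alexandersson and M.~Sawhney, Properties of non-symmetric
Macdonald polynomials at $q=1$ and $q=0$, \emph{Ann. Comb.} 23 (2019).
\bibitem{Ass18} S.~Assaf, Nonsymmetric Macdonald polynomials and a refinement of
Kostka--Foulkes polynomials, \emph{Trans. Amer. Math. Soc.} 370 (2018).
\bibitem{AG21} S.~Assaf and N.~Gonz\'alez, Demazure crystals for specialized
nonsymmetric Macdonald polynomials, \emph{J. Combin. Theory Ser. A} 182 (2021).
\bibitem{Bha23} A.~Bhattacharya, Haglund's positivity conjecture for multiplicity
one pairs, \emph{S\'em. Lothar. Combin.} 87 (2023), B87b.
\bibitem{BDHT26} A.~Bhattacharya, Z.~Dai, Q.~Hou and E.~Tong, Changing parameters in
Hall--Littlewood functions, arXiv:2610.41155.
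\bibitem{BHMPS25} J.~Blasiak, M.~Haiman, J.~Morse, A.~Pun and G.~Seelinger, Flagged
LLT polynomials, nonsymmetric plethysm, and nonsymmetric Macdonald polynomials,
arXiv:2506.09015.
\bibitem{CdGW15} L.~Cantini, J.~de Gier and M.~Wheeler, Matrix product formula for
Macdonald polynomials, \emph{J. Phys. A} 48 (2015).
\bibitem{CHMMW22} S.~Corteel, J.~Haglund, O.~Mandelshtam, S.~Mason and L.~Williams,
Compact formulas for Macdonald polynomials and quasisymmetric Macdonald polynomials,
\emph{Selecta Math.} 28 (2022).
\bibitem{CMW22} S.~Corteel, O.~Mandelshtam and L.~Williams, From multiline queues to
Macdonald polynomials via the exclusion process, \emph{Amer. J. Math.} 144 (2022).
\bibitem{DM26} G.~Z.~Dantas e Moura and O.~Mandelshtam, Shape changing identities
for permuted-basement nonsymmetric Macdonald polynomials, arXiv:2606.02395.
\bibitem{DJL26} J.~Du, E.~Y.~Jin and X.~Lin, Positivity for a $t$-analogue of
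refined Littlewood--Richardson rules, arXiv:2610.35708.
\bibitem{Fer11} J.~Ferreira, \emph{Row-strict quasisymmetric Schur functions,
characterizations of Demazure atoms, and permuted basement nonsymmetric Macdonald
polynomials}, Ph.D. thesis, UC Davis, 2011, arXiv:1303.3619.
\bibitem{GR21} W.~Guo and A.~Ram, Comparing formulas for type $GL_n$ Macdonald
polynomials, arXiv:2104.02942.
\bibitem{HHL08} J.~Haglund, M.~Haiman and N.~Loehr, A combinatorial formula for
nonsymmetric Macdonald polynomials, \emph{Amer. J. Math.} 130 (2008).
\bibitem{HLMvW11} J.~Haglund, K.~Luoto, S.~Mason and S.~van Willigenburg,
Quasisymmetric Schur functions, \emph{J. Combin. Theory Ser. A} 118 (2011).
\bibitem{Ion08} B.~Ion, Standard bases for affine parabolic modules and nonsymmetric
Macdonald polynomials, \emph{J. Algebra} 319 (2008).
\bibitem{Kno97} F.~Knop, Integrality of two variable Kostka functions,
\emph{J. Reine Angew. Math.} 482 (1997).
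\bibitem{LS78} A.~Lascoux and M.-P.~Sch\"utzenberger, Sur une conjecture de
H.~O.~Foulkes, \emph{C. R. Acad. Sci. Paris} 286 (1978).
\bibitem{Len09} C.~Lenart, On combinatorial formulas for Macdonald polynomials,
\emph{Adv. Math.} 220 (2009).
\bibitem{LNSSS17} C.~Lenart, S.~Naito, D.~Sagaki, A.~Schilling and M.~Shimozono, A
uniform model for Kirillov--Reshetikhin crystals III, arXiv:1511.00465.
\bibitem{Mac95} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials},
2nd ed., Oxford University Press, 1995.
\bibitem{MNS26} O.~Mandelshtam, H.~Niergarth and K.~Singh, Positive expansions of
permuted basement and quasisymmetric Macdonald polynomials at $t=0$,
arXiv:2601.04409.
\bibitem{MO17} D.~Muthiah and D.~Orr, Walk algebras, distinguished subexpressions,
and point counting in Kac--Moody flag varieties, arXiv:1707.03366.
\bibitem{OS18} D.~Orr and M.~Shimozono, Specializations of nonsymmetric
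Macdonald--Koornwinder polynomials, \emph{J. Algebraic Combin.} 47 (2018).
\bibitem{RY11} A.~Ram and M.~Yip, A combinatorial formula for Macdonald polynomials,
\emph{Adv. Math.} 226 (2011).
\bibitem{Sah96} S.~Sahi, Interpolation, integrality, and a generalization of
Macdonald's polynomials, \emph{Int. Math. Res. Not.} (1996).
\end{thebibliography}

\end{document}
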